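\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\def\expect{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\real{{\mathbb R}}
\def\tv{d_{\mathrm{TV}}}
\def\cov{\mathrm{Cov}}
\def\var{\mathrm{Var}}
\def\dn{\downarrow}

\begin{document}

\title{A Conservation Law for Multiclass Growth Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Closed product-form networks describe the growth of cellular filaments from a shared pool of monomers, and they are standard models of computer and service systems. With many classes of monomers (customers), exact evaluation is impractical, and one relies on approximations that have been justified only in particular limits. We prove that, in every closed product-form network with $R$ classes and nondecreasing service rates, the total variation distances between the queue lengths and their open-network counterparts sum to at most $R$. The bound is optimal, and it holds for any number of nodes, any populations and any loads. In particular, a pool with $R$ limiting components can control the size of at most $R$ filaments that do not sense their own length. For multi-server networks with $N$ customers, we deduce that the explicit fixed-population-mean approximation predicts throughputs with an average relative error of at most $\sqrt{3R/N}$. We also show that the multiclass Bard--Schweitzer algorithm of 1979 has a unique fixed point, converges to it from every starting point, and obeys an error bound of the same, optimal, order. The method combines an exact accounting identity with Lorentzian polynomials and Stein's method.
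\end{abstract}

\keywords{Closed network, product-form solution, multiclass network, mean value analysis, Lorentzian polynomial, Stein's method}


\maketitle

\section{Introduction}

A cell builds many of its structures, such as actin cables, microtubules and flagella, from a common and finite supply of parts. The simplest account of why a structure stops growing is that this supply runs low~\cite{GoH12}. Mohapatra et al.~\cite{MLH17} found that such a limiting pool fixes the size of one structure, but not the sizes of two or more identical ones. Jelenkovi\'c, Kondev, Mohapatra and Mom\v cilovi\'c~\cite{JKMM20} then obtained explicit limiting length distributions when many filaments compete for the pool; see~\cite{JM25} for extreme values. These analyses treat one kind of monomer and rates that do not depend on length. Cells use many kinds of subunits, and they also employ length-dependent feedback~\cite{MGJ16}. One would like to know how much control a pool with several components can exert, and what the length distributions are in that case.

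The same question is an old one in queueing theory, where the model is the closed multiclass network of Baskett, Chandy, Muntz and Palacios~\cite{BCMP75}. The cost of exact mean value analysis~\cite{RL80} grows exponentially with the number of classes, so large models are usually solved by fixed-point approximations. The fixed-population-mean method of Whitt~\cite{Whi84}, see also Kelly~\cite{Kel89}, substitutes an open network with the correct mean populations. The algorithm of Bard and Schweitzer~\cite{Bar79,Sch79} is the basic form of approximate mean value analysis. Rigorous support for such approximations is asymptotic. It covers large networks with a single class~\cite{MY96,FL96,JKMM20}, and multiclass networks with a fixed structure and growing populations~\cite{Pit79,MMi82,BBK99,Wal09,ADW13,Cas17}. For the Bard--Schweitzer equations, uniqueness and convergence are known with one class~\cite{ES84,PKT90}. With several classes, Pattipati, Kostreva and Teele~\cite{PKT90} proved existence, and uniqueness in the limit of large populations. We are not aware of a proof that the multiclass iteration converges, or of an error bound for either method that is uniform over multiclass networks.

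The present paper takes no limits and does not separate bottlenecks from the other nodes. We show that closing a network has a fixed total effect on its marginal distributions: each class contributes one unit, and the nodes share these units among themselves. Uniform error bounds for both approximations follow. For the biological model, the result provides a test that needs no rate constants. If more than $R$ filaments fed by $R$ kinds of monomers have sharply defined lengths, then the model without length-dependent feedback must be rejected.

{\em Notation.} For $n\in\mathbb Z^R$ and $z\in\real^R$, let $|n|:=\sum_r n_r$, $n!:=\prod_r n_r!$ and $z^n:=\prod_r z_r^{n_r}$. The $r$th unit vector is $e_r$, and $[z^n]$ extracts a coefficient from a power series. We write $a\wedge b$ for the minimum, $\tv(P,Q):=\sup_A|P(A)-Q(A)|$, and $D(P\|Q)$ for relative entropy; a random variable stands for its law in these expressions. A nonnegative sequence is log-concave if $b_k^2\ge b_{k-1}b_{k+1}$ and it has no internal zeros. Relative errors are measured by
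\[
\chi(t):=(t-1)^2/t,\qquad t>0,
\]
which dominates both $(\log t)^2$ and $(\sqrt t-1)^2$.

{\em Methodology and summary of the results.} Let $L_i$ be the length of queue $i$, and let $L_i^\dn$ be the length found by an arriving customer. The two have the same law in an open network. In a closed one, we prove that $L_i^\dn$ is stochastically smaller, and then Stein's method bounds the distance from $L_i$ to the open-network law by
\[
\delta_i:=\expect L_i-\expect L_i^\dn .
\]
With one class, an arriving customer sees the network with one customer fewer, so the $\delta_i$ sum to one. With several classes this argument fails, because each queue weighs the classes differently, and removing a customer can lengthen some queues. However, if $L_{ir}$ counts the class-$r$ customers at node $i$, and $\expect^{r}$ refers to the network with one class-$r$ customer removed, then the quantities
\begin{equation}
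\Delta_i:=\sum_{r=1}^R\big(\expect L_{ir}-\expect^{r}L_{ir}\big) \label{eq:Delta}
\end{equation}
sum to exactly $R$. The key step is the inequality $\delta_i\le\Delta_i$. We obtain it by introducing a fictitious customer who visits only node $i$, and by showing that a matrix of partition functions of the enlarged network has at most one positive eigenvalue. This gives the conservation law, Theorem~\ref{thm:cons}. Theorem~\ref{thm:joint} supplies explicit parameters and joint distributions, at the price of a logarithm. Theorem~\ref{thm:fpm} bounds the errors in throughputs and marginal distributions of multi-server networks with no logarithm, and Theorem~\ref{thm:bs} treats the Bard--Schweitzer algorithm.

Several tools are borrowed. The theory of Lorentzian polynomials is due to Br\"and\'en and Huh~\cite{BH20}, and Lemma~\ref{lemma:lor} is an instance of the dually Lorentzian property studied in~\cite{RSW23}. The Stein estimate in Lemma~\ref{lemma:stein} is that of Brown and Xia~\cite{BX01}. Theorem~\ref{thm:joint} adapts the capacity method of Gurvits~\cite{Gur08} and of Br\"and\'en, Leake and Pak~\cite{BLP23}, and combines it with Csisz\'ar's conditioning argument~\cite{Csi84}. Relative entropy to a fixed point, used for Theorem~\ref{thm:bs}, is a familiar Lyapunov function for multiplicative updates~\cite{CT84}.

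{\em Organization.} Section~\ref{sec:model} describes the model and its open counterpart, and Section~\ref{sec:prelim} collects two consequences of log-concavity. The theorems appear in Section~\ref{sec:results}. Section~\ref{sec:ext} discusses an application and the scope of the bounds. The appendices contain the representation formulas, three technical lemmas and the remaining proofs.

\section{Model}
\label{sec:model}

There are $R$ classes of monomers, with populations $m=(m_1,\dots,m_R)$, $m_r\ge1$, and $N:=|m|$. Node $0$ is the free pool, and nodes $1,\dots,f$ are filaments. Node $i$ has a nonzero vector of demands $a_i=(a_{i1},\dots,a_{iR})\ge0$ and a rate function $\mu_i$ with
\[
0=\mu_i(0)<\mu_i(1)\le\mu_i(2)\le\cdots .
\]
For the pool, $\mu_0(l)=l$ and all $a_{0r}>0$; the positivity is a convenience that is removed in Section~\ref{sec:ext}. Set
\[
\varphi_i(l):=\frac1{\mu_i(1)\cdots\mu_i(l)},\qquad F_i(\rho):=\sum_{l\ge0}\varphi_i(l)\rho^l,\qquad w_i(l):=\frac{l+1}{\mu_i(l+1)} .
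\]
The stationary probability that node $i$ holds $n_{ir}$ monomers of class $r$, for all $i$ and $r$, is
\begin{equation}
\pi(n_0,\dots,n_f)=\frac1{G(m)}\prod_{i=0}^f\varphi_i(|n_i|)\,\frac{|n_i|!}{n_i!}\,a_i^{n_i},\qquad n_0+\cdots+n_f=m. \label{eq:pi}
\end{equation}
The partition function is $G(n)=[z^n]\prod_iF_i(a_i\cdot z)$, and it vanishes if $n$ has a negative coordinate. Let $(L_{ir})$ have law $\pi$, and let $L_i:=\sum_rL_{ir}$.

In the growth model, a filament is a word in $R$ letters. Each free class-$r$ monomer attaches to the tip of filament $i$ at rate $\lambda_{ir}$. When the filament has length $l$, a class-$r$ monomer at its tip detaches at rate $\kappa_{ir}\lambda_{ir}\mu_i(l)$. Detailed balance gives~\eqref{eq:pi} with $a_{0r}=1$ and $a_{ir}=1/\kappa_{ir}$. The baseline model of~\cite{JKMM20} has $R=1$ and $\mu_i(l)=l\wedge1$, while an increasing $\mu_i$ represents negative feedback on length. In queueing terms, \eqref{eq:pi} is the general closed network of~\cite{BCMP75} with nondecreasing load-dependent rates. Routing and mean service times enter only through the demands, and a node with $s$ servers has $\mu_i(l)=l\wedge s$.

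The throughput of class $r$ and the load of node $i$ are
\[
X_r:=\frac{G(m-e_r)}{G(m)},\qquad U_i:=a_i\cdot X=\expect\,\mu_i(L_i).
\]
In the growth model, $X_r$ is the mean number of free class-$r$ monomers. Because of the pool, $0<U_i<\mu_i(\infty)$. An open queue with load $\rho\in(0,\mu_i(\infty))$ has the stationary law
\[
\nu_{i,\rho}(l):=\varphi_i(l)\rho^l/F_i(\rho),\qquad l=0,1,\ldots,
\]
which is geometric for one server and Poisson for infinitely many. Its mean is $\rho\bar W_i(\rho)$, where $\bar W_i:=F_i'/F_i$ is the mean of $w_i$ under $\nu_{i,\rho}$.

The fixed-population-mean approximation chooses arrival rates $x=(x_1,\dots,x_R)$ for which the open network has mean population $m$:
\begin{equation}
m_r=x_r\sum_{i=0}^fa_{ir}\bar W_i(\rho_i),\qquad \rho_i:=a_i\cdot x<\mu_i(\infty). \label{eq:fpm}
\end{equation}
These are the first-order conditions for
\begin{equation}
\bar G:=\min_{x>0}\;x^{-m}\prod_{i=0}^fF_i(a_i\cdot x). \label{eq:cap}
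\end{equation}
As a function of $\log x$, the logarithm of the objective is strictly convex and tends to infinity at the boundary of its domain and at infinity. Hence~\eqref{eq:fpm} has exactly one solution, and it can be found by convex minimization in $R$ variables.

\section{Preliminary log-concavity results}
\label{sec:prelim}

Monotonicity of $\mu_i$ means that $\varphi_i$ is log-concave. The first lemma transfers this property to the partition function. It applies to any finite collection of nodes, with or without a pool.

\begin{lemma}\label{lemma:lor}
Let $G(n)=[z^n]\prod_iF_i(a_i\cdot z)$, where the rates are nondecreasing and $a_i\ge0$. Let $m\in\mathbb Z_+^R$.
\begin{itemize}
\item[(i)] If $|m|\ge2$, the matrix $\big(G(m-e_r-e_s)\big)_{r,s}$ has at most one positive eigenvalue.
\item[(ii)] For every $a\in\real_+^R$, the sequence $c_l:=[z^m]\,(a\cdot z)^l\prod_iF_i(a_i\cdot z)$, $l\ge0$, is log-concave.
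\end{itemize}
\end{lemma}

\begin{proof} See Appendix~\ref{sec:prooflor}. \end{proof}

The second lemma concerns one node, whose index we omit. Given $L$ with $U:=\expect\mu(L)\in(0,\mu(\infty))$, define $L^\dn$ and $\delta$ by
\begin{equation}
\Pr[L^\dn=l]:=\frac{\mu(l+1)\Pr[L=l+1]}U,\qquad \delta:=\expect L-\expect L^\dn=1-\frac{\cov(\mu(L),L)}{U}. \label{eq:delta}
\end{equation}

\begin{lemma}[Stein bound]\label{lemma:stein}
Suppose $\Pr[L=l]\propto\varphi(l)c_l$, where $(c_l)$ is log-concave with finite support. Then $\Lambda(l):=\Pr[L>l]-\Pr[L^\dn>l]\ge0$ for all $l$, and
\[
\tv(L,\nu_U)\le\sum_{l\ge0}\Lambda(l)=\delta\le1 .
\]
\end{lemma}

\begin{proof}
The likelihood ratio of $L^\dn$ to $L$ is $c_{l+1}/(Uc_l)$, which is nonincreasing. Thus $\Lambda\ge0$. Also $\delta\le1$, because $\mu$ is nondecreasing.

Write $\nu=\nu_U$, fix a set $A$, and put $g(0):=0$ and
\[
g(l+1):=\frac1{U\nu(l)}\sum_{k\le l}\nu(k)\big(1_A(k)-\nu(A)\big).
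\]
Then $Ug(l+1)-\mu(l)g(l)=1_A(l)-\nu(A)$. As in~\cite{BX01}, decompose $g=\sum_{j\in A}g_j$, where $g_j$ corresponds to $A=\{j\}$:
\[
g_j(l+1)=-\frac{\nu(j)\,\nu[0,l]}{U\nu(l)}\quad(l<j),\qquad g_j(l+1)=\frac{\nu(j)\,\nu(l,\infty)}{U\nu(l)}\quad(l\ge j).
\]
Since $\nu$ is log-concave, $\nu[0,l]/\nu(l)$ is nondecreasing and $\nu(l,\infty)/\nu(l)$ is nonincreasing. Therefore $g_j(l+1)\le g_j(l)$ for $l\ge1$, $l\ne j$. For $l=j\ge1$,
\[
U\big(g_j(j+1)-g_j(j)\big)=\nu(j,\infty)+\frac{\nu(j)}{\nu(j-1)}\,\nu[0,j-1]\le\nu(j,\infty)+\nu[1,j]\le1 .
\]
It follows that $g(l+1)-g(l)\le1/U$ for all $l\ge1$. Consequently,
\begin{align*}
\Pr[L\in A]-\nu(A)&=U\big(\expect g(L+1)-\expect g(L^\dn+1)\big)\\
&=U\sum_{l\ge0}\Lambda(l)\big(g(l+2)-g(l+1)\big)\le\delta. \qedhere
\end{align*}
\end{proof}

\section{Main results}
\label{sec:results}

The first subsection allows arbitrary nondecreasing rates. The second specializes to multi-server nodes, for which we also control throughputs.

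\subsection{General control mechanisms}

Let $\delta_i$ be given by~\eqref{eq:delta} for $L=L_i$. The following theorem is the central result of the paper.

\begin{theorem}[Conservation law]\label{thm:cons}
In every network~\eqref{eq:pi}, each node satisfies
\[
\tv(L_i,\nu_{i,U_i})\le\delta_i\le\Delta_i\wedge1,
\]
where $\Delta_i$ is defined in~\eqref{eq:Delta}. In particular,
\[
\sum_{i=0}^f\tv(L_i,\nu_{i,U_i})\le\sum_{i=0}^f\delta_i\le R .
\]
\end{theorem}

\begin{proof} See Appendix~\ref{sec:proofcons}. \end{proof}

Thus, however large or congested the network is, at most $R/\epsilon$ of its nodes are at distance $\epsilon$ or more from an open queue. For filaments without feedback, the open law is geometric, and we obtain a limit on size control.

\begin{corollary}[Size control]\label{coro:size}
Let $A$ be a set of filaments with $\mu_i(l)=l\wedge1$. For any positive integers $l_i$ and $k_i$,
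\[
\sum_{i\in A}\Big(\Pr[\,l_i\le L_i<l_i+k_i\,]-\frac{k_i}{e\,l_i}\Big)\le R .
\]
Hence, along any sequence of networks with $R$ classes, at most $R$ such filaments can satisfy $L_i/l_i\to1$ in probability with $l_i\to\infty$.
\end{corollary}

\begin{proof}
For $l\ge l_i$, a geometric law has $(1-U)U^l\le(1-U)U^{l_i}\le1/(el_i)$. Apply Theorem~\ref{thm:cons}. For the last statement, choose windows of vanishing relative width whose probabilities tend to one.
\end{proof}

\begin{remark}[Optimality]
Give each of $R$ filaments a class of its own, keep the dissociation constants fixed, and let every $m_r\to\infty$. The pool remains tight, so $L_r/m_r\to1$ for each filament, and the sum of the distances in Theorem~\ref{thm:cons} tends to $R$. Neither the theorem nor the corollary can therefore be improved. For $R=1$, Corollary~\ref{coro:size} recovers the failure of the limiting pool observed in~\cite{MLH17}.
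\end{remark}

The loads $U_i$ are not explicit. The next theorem replaces them with the solution of~\eqref{eq:fpm}, and it covers joint distributions and the partition function. Define
\[
\mathcal H:=\sum_{r=1}^R\log\frac{(m_r+1)^{m_r+1}}{m_r^{m_r}}\le R\log\big(e(1+N/R)\big).
\]

\begin{theorem}\label{thm:joint}
In every network~\eqref{eq:pi}, $e^{-\mathcal H}\bar G\le G(m)\le\bar G$. Moreover, for any disjoint sets of nodes $A_1,\dots,A_k$,
\[
\sum_{j=1}^kD\Big((L_i)_{i\in A_j}\,\Big\|\,\bigotimes_{i\in A_j}\nu_{i,\rho_i}\Big)\le\mathcal H .
\]
\end{theorem}

\begin{proof} See Appendix~\ref{sec:proofjoint}. \end{proof}

By symmetry, the two theorems give bounds for individual filaments whenever a filament has many copies.

\begin{corollary}[Homogeneous filaments]\label{coro:homogen}
Suppose that filaments $1,\dots,f_1$ have the same demands and rates; the other nodes are arbitrary. Then $\tv(L_1,\nu_{1,U_1})\le R/f_1$ and, for $k\le f_1$,
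\[
D\big((L_1,\dots,L_k)\,\|\,\nu_{1,\rho_1}^{\otimes k}\big)\le\mathcal H/\lfloor f_1/k\rfloor .
\]
\end{corollary}

\begin{remark}[One class]
For $f$ homogeneous filaments in the baseline model, \eqref{eq:fpm} reads $x+fx/(\kappa-x)=m$. This is the quadratic equation of~\cite[Corollary~1]{JKMM20}, with $\psi=x/m$. When $R=1$, the order $1/f_1$ in Corollary~\ref{coro:homogen} agrees with the estimates of Diaconis and Freedman~\cite{DF87} for geometric variables conditioned on their sum.
\end{remark}

\subsection{Multi-server networks}

In this subsection, $\mu_i(l)=l\wedge s_i$ with $s_i\in\{1,2,\dots,\infty\}$, and $K$ denotes the number of nodes with $s_i<\infty$. The open laws are those of M/M/$s_i$ queues. The next theorem shows that the fixed-population-mean approximation is accurate uniformly in the routing, the loads and the numbers of servers.

\begin{theorem}\label{thm:fpm}
Let $x$ and $\rho_i$ solve~\eqref{eq:fpm}. Then
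\begin{equation}
\sum_{r=1}^Rm_r\,\frac{(X_r-x_r)^2}{X_rx_r}\le3\,(R\wedge K)\qquad\text{and}\qquad\sum_{i=0}^f\tv(L_i,\nu_{i,\rho_i})^2\le54R. \label{eq:fpmbound}
\end{equation}
If every $s_i$ is $1$ or $\infty$, the constant $3$ in~\eqref{eq:fpmbound} can be replaced by $2$, and the mean lengths satisfy
\begin{equation}
\sum_{i:\,s_i=1}\Big(\sqrt{(1-\rho_i)(1+\expect L_i)}-1\Big)^2\le3\,(R\wedge K). \label{eq:means}
\end{equation}
\end{theorem}

\begin{proof} See Appendix~\ref{sec:prooffpm}. \end{proof}

By the Cauchy--Schwarz inequality, the error in throughput, averaged over the customers, satisfies
\[
\sum_r\frac{m_r}N\,\Big|\log\frac{X_r}{x_r}\Big|\le\sqrt{\frac{3\,(R\wedge K)}N}.
\]
The approximation is therefore asymptotically exact in this sense along every sequence of networks in which the customers greatly outnumber either the classes or the finite-server nodes. Critical loads and ties among bottlenecks need no separate treatment.

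We turn to the Bard--Schweitzer algorithm, which is defined when every $s_i$ is $1$ or $\infty$. Its state is an array $p=(p_{ir})\ge0$ with $\sum_ip_{ir}=1$, where $m_rp_{ir}$ estimates $\expect L_{ir}$. One iteration maps $p$ to
\begin{equation}
\Psi(p)_{ir}:=\frac{a_{ir}A_{ir}(p)}{\sum_ja_{jr}A_{jr}(p)},\qquad
A_{ir}(p):=\begin{cases}1+\sum_sm_sp_{is}-p_{ir},& s_i=1,\\ 1,& s_i=\infty.\end{cases} \label{eq:bs}
\end{equation}
At a fixed point $\hat p$, the algorithm reports the throughputs $\hat x_r:=m_r/\sum_ja_{jr}A_{jr}(\hat p)$ and the mean lengths $\hat Q_i:=\sum_rm_r\hat p_{ir}$.

\begin{theorem}\label{thm:bs}
The map $\Psi$ has exactly one fixed point $\hat p$. For every initial array $p$ and every $t\ge1$,
\begin{equation}
\sum_{r=1}^Rm_r\,D\big(\hat p_{\cdot r}\,\|\,\Psi^t(p)_{\cdot r}\big)\le2N\log N\,\Big(1-\frac1N\Big)^{t-1}. \label{eq:bsrate}
\end{equation}
The errors of the fixed point satisfy
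\begin{align*}
\sum_{r=1}^Rm_r\Big(\log\frac{X_r}{\hat x_r}\Big)^2&\le8\,(R\wedge K),\\
\sum_{i:\,s_i=1}(1-\rho_i)\Big(\sqrt{1+\expect L_i}-\sqrt{1+\hat Q_i}\Big)^2&\le12\,(R\wedge K).
\end{align*}
\end{theorem}

\begin{proof} See Appendix~\ref{sec:proofbs}. \end{proof}

\begin{remark}[Optimality]
Take one class with $m$ customers, pool demand $m$, and one single-server node with demand $1$. Then $1-X$ is Erlang's loss probability for $m$ servers and offered load $m$, so $1-X\sim\sqrt{2/(\pi m)}$ as $m\to\infty$. On the other hand, $m(1-x)^2=x$ and $1-\hat x=1/(1+\sqrt m)$. Both $m\chi(X/x)$ and $m\log^2(X/\hat x)$ converge to $(1-\sqrt{2/\pi})^2>0$. Taking $R$ disjoint copies shows that the order $R\wedge K$ of the throughput bounds in Theorems~\ref{thm:fpm} and~\ref{thm:bs} is optimal.
\end{remark}

\section{Extensions and discussion}
\label{sec:ext}

None of the bounds depends on the pool demands, so a network need not have an infinite-server node. It suffices that each class have a positive demand somewhere. Indeed, $\pi$, $X$ and the unique minimizer in~\eqref{eq:cap} are continuous as $a_0\to0$, and the proof of Theorem~\ref{thm:bs} uses the pool only through Theorem~\ref{thm:fpm}. The one change is that a node may then have $U_i=\mu_i(\infty)$. No open law has this load, and such a node contributes $\delta_i=1$ to Theorem~\ref{thm:cons}.

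As an illustration outside biology, consider the vehicle-sharing model discussed in~\cite[Section~5]{JKMM20}. Locations are single-server nodes, routes are infinite-server nodes, and the service level at location $i$ is $\alpha_i=\Pr[L_i>0]$. The analysis there assumes a balanced network with one kind of vehicle. Allow instead $f$ locations with arbitrary demand rates, and $R$ fleets with their own routing and travel times. Theorem~\ref{thm:fpm} gives
\[
\frac1f\sum_{i=1}^f|\alpha_i-\rho_i|\le\sqrt{54R/f}
\]
for all fleet sizes. Hence~\eqref{eq:fpm} can be used to dimension heterogeneous systems with a guarantee.

Finally, we indicate what the results do not cover. Decreasing rates are excluded. The throughput bounds carry no information when $N$ is comparable to $R\wedge K$. For an individual class, Theorem~\ref{thm:fpm} gives a relative error of order $\sqrt{R/m_r}$, and some dependence on $R$ is unavoidable. To see this, let class~$1$ visit only node~$1$, a single server, with demand $1$. Add $n$ classes of one customer each, with demand $1/(2n)$ at node~$1$ and demand $1$ at a private single server. As $n\to\infty$,
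\[
G(m)\to\sum_{j\ge0}\binom{m_1+j}j2^{-j}=2^{m_1+1},
\]
so $X_1\to1/2$. In contrast, \eqref{eq:fpm} gives $x_r\to1/2$ for the added classes and $x_1\to\frac34m_1/(m_1+1)$. The error persists however large $m_1$ is.

\appendix

\section{Probabilistic representation}
\label{sec:pr}

Write $\Pr^r$ and $\expect^r$ for the network with population $m-e_r$, and let $H_i(z):=\prod_{j\ne i}F_j(a_j\cdot z)$. Summing~\eqref{eq:pi} over the states with $|n_i|=l$ gives
\begin{equation}
\Pr[L_i=l]=\frac{\varphi_i(l)\,c_{i,l}}{G(m)},\qquad c_{i,l}:=[z^m]\,(a_i\cdot z)^lH_i(z). \label{eq:marg}
\end{equation}
Since $\mu_i(l+1)\varphi_i(l+1)=\varphi_i(l)$, expanding one factor $a_i\cdot z$ in $c_{i,l+1}$ yields
\begin{equation}
\mu_i(l+1)\Pr[L_i=l+1]=\sum_ra_{ir}X_r\,\Pr^r[L_i=l]. \label{eq:arrival}
\end{equation}
This is the arrival theorem~\cite{RL80}. Summing over $l$ confirms that $\expect\mu_i(L_i)=U_i$, and it shows that
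\begin{equation}
\expect L_i^\dn=\sum_r\frac{a_{ir}X_r}{U_i}\,\expect^rL_i. \label{eq:Ldown}
\end{equation}
Next, adding a class-$r$ customer to node $i$ multiplies the unnormalized weight in~\eqref{eq:pi} by $a_{ir}w_i(|n_i|)/(n_{ir}+1)$. Hence, for any function $h$ of $L=(L_0,\dots,L_f)$,
\begin{equation}
\expect[L_{ir}\,h(L)]=a_{ir}X_r\,\expect^r\big[w_i(L_i)\,h(L+1_i)\big], \label{eq:add}
\end{equation}
where $1_i$ adds one to coordinate $i$. Finally, let
\[
G_i(n):=[z^n]\,F_i'(a_i\cdot z)H_i(z).
\]
Because $F_i'(\rho)=\sum_lw_i(l)\varphi_i(l)\rho^l$, this equals $G(n)$ times the mean of $w_i(L_i)$ at population $n$. Applying~\eqref{eq:add} with $h=1$ at population $m-e_r$ gives
\begin{equation}
\expect^rL_{is}=a_{is}\,\frac{G_i(m-e_r-e_s)}{G(m-e_r)}. \label{eq:second}
\end{equation}
Both sides vanish when $s=r$ and $m_r=1$.

\section{Technical results}
\label{sec:tr}

The first lemma is the source of the inequality $\delta_i\le\Delta_i$.

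\begin{lemma}\label{lemma:cnd}
Fix a node $i$, and set $B_{rs}:=G_i(m-e_r-e_s)$ and $g_r:=G(m-e_r)>0$. Then, for all classes $r$ and $s$,
\[
\frac{2B_{rs}}{g_rg_s}\ge\frac{B_{rr}}{g_r^2}+\frac{B_{ss}}{g_s^2}.
\]
\end{lemma}

\begin{proof}
Add a class $R+1$ with demand $1$ at node $i$ and demand $0$ elsewhere. The enlarged network has generating function $F_i(a_i\cdot z+z_{R+1})H_i(z)$. Its partition function is therefore $G(n)$ at population $(n,0)$ and $G_i(n)$ at population $(n,1)$. By Lemma~\ref{lemma:lor}(i), applied at population $(m,1)$, the matrix
\[
M:=\begin{pmatrix}B&g\\ g^\top&0\end{pmatrix}
\]
has at most one positive eigenvalue.

Let $y\in\real^R$ satisfy $g\cdot y=0$. We claim that $y^\top By\le0$. Suppose otherwise, and put $u=(y,0)$ and $v=(0,1)$. Then $u^\top Mu>0$, so $M$ is negative semidefinite on the hyperplane $u^\perp:=\{u':u^\top Mu'=0\}$. The vector $v$ lies in $u^\perp$ and has $v^\top Mv=0$. By semidefiniteness, $v$ is $M$-orthogonal to all of $u^\perp$. It is also $M$-orthogonal to $u$, so $Mv=0$. This contradicts $g\ne0$, and the claim follows. Now take $y=e_r/g_r-e_s/g_s$.
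\end{proof}

The second lemma is deterministic. It will be applied both to the exact solution and to the Bard--Schweitzer solution, so $X$ and $W$ denote arbitrary vectors in its statement.

\begin{lemma}\label{lemma:compare}
Let $X\in(0,\infty)^R$ and $W\in(0,\infty)^{f+1}$. Set $U_i:=a_i\cdot X$, and suppose that
\[
\epsilon_r:=X_r\sum_ia_{ir}W_i-m_r\ge0,\qquad r=1,\dots,R.
\]
\begin{itemize}
\item[(i)] With $\Gamma_i:=(U_i-\rho_i)(W_i-\bar W_i(\rho_i))$,
\[
\sum_rm_r\chi(X_r/x_r)+\sum_i\Gamma_i\le\sum_r\epsilon_r .
\]
\item[(ii)] Suppose also that every node has one server or infinitely many, that $W_i=1$ at the latter, and that $d_i:=1-(1-U_i)W_i\in[0,1]$ at the former. If $\sum_r\epsilon_r=\sum_{i:\,s_i=1}d_i\le d$, then
\[
\sum_rm_r\chi(X_r/x_r)\le2d\qquad\text{and}\qquad\sum_{i:\,s_i=1}\big(\sqrt{(1-\rho_i)W_i}-1\big)^2\le3d .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi_r:=X_r/x_r$. Exchanging the order of summation and using~\eqref{eq:fpm},
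\[
\sum_i\Gamma_i=\sum_r(X_r-x_r)\Big(\frac{m_r+\epsilon_r}{X_r}-\frac{m_r}{x_r}\Big)=\sum_r\Big(\epsilon_r-\frac{\epsilon_r}{\xi_r}-m_r\chi(\xi_r)\Big).
\]
This proves (i). In (ii), $\Gamma_i=0$ at infinite-server nodes. At a single-server node, $\bar W_i(\rho)=1/(1-\rho)$. With $\alpha:=(1-\rho_i)W_i$, we have $\Gamma_i=(\alpha-1)\big(1-(1-d_i)/\alpha\big)$, that is,
\[
\Gamma_i+d_i=(1-d_i)\chi(\alpha)+d_i\alpha\ge0 .
\]
Together with (i), this gives the first bound. Since $(\sqrt\alpha-1)^2$ is at most both $\chi(\alpha)$ and $\alpha+1$, it is at most $\Gamma_i+2d_i$. By (i), $\sum_i\Gamma_i\le d$, and the second bound follows.
\end{proof}

The last lemma concerns a single node with $s$ servers, for which $w(l)=\max\{1,(l+1)/s\}$.

\begin{lemma}\label{lemma:node}
Let $\mu(l)=l\wedge s$, let $L$ be as in Lemma~\ref{lemma:stein}, and let $\rho\in(0,s)$. Define $W:=\expect w(L)$ and
\[
d:=UW-\expect L,\qquad\Gamma:=(U-\rho)(W-\bar W(\rho)),\qquad V:=\bar W(\rho)\big(\sqrt U-\sqrt\rho\big)^2 .
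\]
If $s<\infty$, then $0\le d\le\delta$, $Y:=\Gamma+2\delta\ge0$, and
\begin{equation}
\tv(\nu_U,\nu_\rho)^2\le12(Y+V)+4\delta. \label{eq:node}
\end{equation}
If $s=\infty$, then $d=\Gamma=0$ and $\tv(\nu_U,\nu_\rho)^2\le12V$.
\end{lemma}

\begin{proof}
{\em Part I.} If $s=\infty$, then $w\equiv1$ and $U=\expect L$, so $d=\Gamma=0$. Assume $s<\infty$. By~\eqref{eq:delta}, $\expect w(L^\dn)=\expect L/U$. Hence
\[
d=U\sum_l\Lambda(l)\big(w(l+1)-w(l)\big)\in[0,\delta],
\]
because the increments of $w$ lie in $[0,1/s]$ and $U<s$.

Since $s(W-1)=\expect(L+1-s)^+=\expect L-U+\Pr[L\ge s]$, we have
\[
P:=(s-U)(W-1)=\Pr[L\ge s]-d,
\]
and $P\ge0$. The same computation for $\nu_\rho$, whose mean is $\rho\bar W(\rho)$, gives
\[
(s-\rho)(\bar W(\rho)-1)=C(\rho):=\nu_\rho[s,\infty).
\]
The laws $\nu_\rho$ increase stochastically with $\rho$, so $C$ and $\bar W$ are nondecreasing. Put $\eta:=C(U)-P$. By Lemma~\ref{lemma:stein}, $|\eta|\le\delta+d\le2\delta$. With $t:=(s-U)/(s-\rho)>0$,
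\[
\Gamma=(1-t)\big(P/t-C(\rho)\big).
\]
If $t\le1$, then $C(\rho)\le C(U)$, and
\begin{equation}
\Gamma=P\,\frac{(1-t)^2}t+(1-t)\big(P-C(\rho)\big)\ge P\,\frac{(1-t)^2}t-|\eta|. \label{eq:tsmall}
\end{equation}
If $t>1$, then $C(\rho)\ge C(U)$, and $\Gamma\ge(1-1/t)(C(\rho)-P)\ge-|\eta|$. In both cases $Y\ge0$.

{\em Part II.} Let $u\le v$ be the numbers $U$ and $\rho$ in increasing order. We distinguish three cases, of which the first two also cover $s=\infty$.

Suppose $v\ge2u$. Both laws put mass at least $1-v$ at zero, so
\[
\tv(\nu_u,\nu_v)^2\le\tv(\nu_u,\nu_v)\le v\le12(\sqrt v-\sqrt u)^2\le12V .
\]

Suppose $v<2u$, and either $s=\infty$ or $t\ge1/2$. Pinsker's inequality, applied in both directions, gives
\begin{align*}
4\,\tv(\nu_u,\nu_v)^2&\le\big(v\bar W(v)-u\bar W(u)\big)\log\frac vu\\
&\le\frac{(v-u)^2}u\,\bar W(u)+\frac vu\,(v-u)\big(\bar W(v)-\bar W(u)\big)\\
&\le6V+2(U-\rho)\big(\bar W(U)-\bar W(\rho)\big).
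\end{align*}
The last term vanishes if $s=\infty$. Otherwise $\bar W(U)-W=\eta/(s-U)$, and so
\[
(U-\rho)\big(\bar W(U)-\bar W(\rho)\big)=\Gamma+\eta\,\frac{1-t}t\le Y .
\]

Suppose, finally, that $s<\infty$ and $t<1/2$. By~\eqref{eq:tsmall}, $P\le2Y$, so $C(U)\le2Y+2\delta$. Moreover, $U-\rho>s-U$, which gives $V\ge(s-U)^2/(4U)$. Let $Z$ have law $\nu_U$, and put $J:=(s-Z)^+$. Then $\expect J=s-U$ and $\Pr[J>0]=1-C(U)$, and
\[
\var J=\var\,\mu(Z)=U\,\expect\mu(Z+1)-U^2=U(1-C(U)).
\]
The law of $J$ given $J>0$ is log-concave, so $\expect[J-j\mid J>j]\le\expect[J\mid J>0]$ for $0\le j<s$. Therefore
\[
\tfrac12\expect J^2\le\sum_{j\ge0}\expect(J-j)^+\le\frac{(\expect J)^2}{\Pr[J>0]} .
\]
Combining the last two displays yields $(1-C(U))^2\le2(s-U)^2/U\le8V$. Hence
\[
\tv(\nu_U,\nu_\rho)^2\le1\le2C(U)+(1-C(U))^2\le4Y+4\delta+8V .
\]
Each case implies the stated bound.
\end{proof}

\section{Proofs}

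\subsection{Proof of Lemma~\ref{lemma:lor}}
\label{sec:prooflor}

Lorentzian polynomials form a class of homogeneous polynomials with nonnegative coefficients. We need only the following properties, from~\cite{BH20}.
\begin{itemize}
\item[(L1)] Monomials are Lorentzian. The class is closed under products, partial derivatives, and substitution of nonnegative linear forms for the variables. A Lorentzian quadratic form has at most one positive eigenvalue. (Theorems~2.10 and~2.25, Corollary~2.32.)
\item[(L2)] The polynomial $\sum_kb_ku^kt^{d-k}/(k!\,(d-k)!)$ is Lorentzian if and only if $(b_k)$ is log-concave. (Example~2.26.)
\item[(L3)] Let $T$ be a homogeneous linear operator on the polynomials of degree at most $q$ in each of the variables $v_j$. If the symbol $T\big[\prod_j(v_j+v_j')^q\big]$ is Lorentzian in $(v,v')$, then $T$ preserves Lorentzian polynomials. (Theorem~3.2.)
\end{itemize}
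Let $N=|m|$. Consider the operator $T_i:=\sum_{k=0}^N\varphi_i(k)\,\partial_u^k\partial_t^{N-k}$ on polynomials in $(y_1,\dots,y_R,u,t)$. For $q\ge N$, its symbol is
\[
(q!)^2\prod_r(y_r+y_r')^q\,\sum_{k=0}^N\varphi_i(k)\,\frac{(u+u')^{q-k}}{(q-k)!}\,\frac{(t+t')^{q-N+k}}{(q-N+k)!}.
\]
Since $\varphi_i$ is log-concave, the symbol is Lorentzian by (L1) and (L2). By (L1) and (L3), the map
\[
P(y,t)\longmapsto T_i\big[P(y+ua_i,t)\big]\Big|_{u=0}=\sum_{k=0}^N\varphi_i(k)\,(a_i\cdot\nabla_y)^k\,\partial_t^{N-k}P(y,t)
\]
preserves Lorentzian polynomials.

Let $M$ be $N$ times the number of nodes, and apply these maps, one for each node, to $y^mt^M/(m!\,M!)$. For $n\le m$, the coefficient of $\nabla_y^n\partial_t^{M-|n|}$ in the product of the operators is $G(n)$, and all other terms annihilate the monomial. Thus
\[
P_m(y,t):=\sum_{0\le n\le m}G(n)\,\frac{y^{m-n}}{(m-n)!}\,\frac{t^{|n|}}{|n|!}
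\]
is Lorentzian. Now
\[
\partial_t^{N-2}P_m(y,0)=\frac12\sum_{r,s}G(m-e_r-e_s)\,y_ry_s\qquad\text{and}\qquad P_m(ua,t)=\sum_{l=0}^Nc_l\,\frac{u^l\,t^{N-l}}{l!\,(N-l)!}.
\]
Part (i) follows from (L1). Part (ii) follows from (L1) and (L2), since $c_l=0$ for $l>N$. \qed

\subsection{Proof of Theorem~\ref{thm:cons}}
\label{sec:proofcons}

Fix a node $i$. By Lemma~\ref{lemma:lor}(ii), applied to the other nodes with $a=a_i$, the sequence $c_{i,l}$ in~\eqref{eq:marg} is log-concave. Lemma~\ref{lemma:stein} then gives $\tv(L_i,\nu_{i,U_i})\le\delta_i\le1$.

With the notation of Lemma~\ref{lemma:cnd}, equations \eqref{eq:Ldown} and~\eqref{eq:second} give
\[
\delta_i=\expect L_i-\frac{\sum_{r,s}a_{ir}a_{is}B_{rs}}{a_i\cdot g},\qquad\Delta_i=\expect L_i-\sum_r\frac{a_{ir}B_{rr}}{g_r}.
\]
Multiply the inequality of Lemma~\ref{lemma:cnd} by $a_{ir}g_r\,a_{is}g_s/2$ and sum over $r$ and $s$. The result is
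\[
\sum_{r,s}a_{ir}a_{is}B_{rs}\ge(a_i\cdot g)\sum_r\frac{a_{ir}B_{rr}}{g_r},
\]
that is, $\delta_i\le\Delta_i$. Finally, $\sum_i\Delta_i=\sum_r\big(m_r-(m_r-1)\big)=R$. \qed

\subsection{Proof of Theorem~\ref{thm:joint}}
\label{sec:proofjoint}

For $0\le k\le R$ and $z_{k+1},\dots,z_R>0$, let
\[
Z_k(z_{k+1},\dots,z_R):=\sum_{n_{k+1},\dots,n_R\ge0}G(m_1,\dots,m_k,n_{k+1},\dots,n_R)\prod_{r>k}z_r^{n_r}\in(0,\infty],
\]
and put $\gamma_k:=\inf Z_k\prod_{r>k}z_r^{-m_r}$. Then $\gamma_0=\bar G$ and $\gamma_R=G(m)$. We show that
\begin{equation}
\gamma_{k-1}\le\frac{(m_k+1)^{m_k+1}}{m_k^{m_k}}\,\gamma_k,\qquad 1\le k\le R. \label{eq:step}
\end{equation}

Fix $z_{k+1},\dots,z_R$ with $Z_k<\infty$. Let $b_j$ be the sum defining $Z_k$ with $m_k$ replaced by $j$, and let $b_j^M>0$ be the same sum restricted to $n_r\le M$. For each $r>k$, add to the network a single-server node that is visited only by class $r$, with demand $1/z_r$. Then $b_j^M\prod_{r>k}z_r^{-M}$ is the partition function of the new network at population $(m_1,\dots,m_{k-1},j,M,\dots,M)$. By Lemma~\ref{lemma:lor}(ii) with $a=e_k$, it is log-concave in $j$. Therefore
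\[
b_j^M\le b_{m_k}^M\,\tau_M^{\,j-m_k},\qquad j\ge0,\qquad\text{where }\tau_M:=b^M_{m_k}/b^M_{m_k-1}.
\]
Placing a class-$k$ customer in the pool shows that $\tau_M\ge a_{0k}/m_k$, and clearly $\tau_M\le Z_k/b^0_{m_k-1}$. Letting $M\to\infty$ along a subsequence, we obtain $\tau\in(0,\infty)$ with $b_j\le Z_k\tau^{j-m_k}$ for all $j$. At $z_k=m_k/((m_k+1)\tau)$,
\[
z_k^{-m_k}Z_{k-1}(z_k,\dots,z_R)=\sum_{j\ge0}b_jz_k^{j-m_k}\le\frac{(m_k+1)^{m_k+1}}{m_k^{m_k}}\,Z_k .
\]
This proves~\eqref{eq:step}, and hence $G(m)\ge e^{-\mathcal H}\bar G$.

Now let $\nu$ be the law of the open network with arrival rates $x$. Under $\nu$, the nodes are independent, and node $i$ is in state $n_i$ with probability
\[
\varphi_i(|n_i|)\,\frac{|n_i|!}{n_i!}\,\frac{a_i^{n_i}x^{n_i}}{F_i(\rho_i)},
\]
so its length has law $\nu_{i,\rho_i}$. The event $\{\sum_in_i=m\}$ has probability $G(m)/\bar G$, which is at most one. Conditioning $\nu$ on this event gives $\pi$. Thus $D(\pi\|\nu)=\log(\bar G/G(m))\le\mathcal H$. Relative entropy with respect to a product measure is superadditive over disjoint sets of coordinates, and it does not increase when states are replaced by lengths. \qed

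\subsection{Proof of Theorem~\ref{thm:fpm}}
\label{sec:prooffpm}

Let $W_i:=\expect w_i(L_i)$ and $\tau_r(L):=\sum_ia_{ir}w_i(L_i)$. Each $w_i$ is nondecreasing. Summing~\eqref{eq:add} over $i$, first with $h=1$ and then with $h=\tau_r$, gives
\[
m_r=X_r\,\expect^r\tau_r\qquad\text{and}\qquad m_r\,\expect\tau_r\ge X_r\,\expect^r\tau_r^2\ge X_r\,(\expect^r\tau_r)^2=\frac{m_r^2}{X_r}.
\]
Hence $\epsilon_r:=X_r\,\expect\tau_r-m_r\ge0$, and Lemma~\ref{lemma:compare} applies. Use the notation of Lemma~\ref{lemma:node} at each node. Since $\sum_rm_r=\sum_i\expect L_i$, Theorem~\ref{thm:cons} gives
\begin{equation}
\sum_r\epsilon_r=\sum_i(U_iW_i-\expect L_i)=\sum_{i:\,s_i<\infty}d_i\le\sum_{i:\,s_i<\infty}\delta_i\le R\wedge K. \label{eq:budget}
\end{equation}
Adding $2\sum_{i:\,s_i<\infty}\delta_i$ to both sides of Lemma~\ref{lemma:compare}(i) yields
\begin{equation}
\sum_rm_r\chi(X_r/x_r)+\sum_{i:\,s_i<\infty}Y_i\le3\,(R\wedge K). \label{eq:master}
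\end{equation}
As $Y_i\ge0$, the first bound in~\eqref{eq:fpmbound} follows.

By the Cauchy--Schwarz inequality, $(\sqrt{U_i}-\sqrt{\rho_i})^2\le\sum_ra_{ir}(\sqrt{X_r}-\sqrt{x_r})^2$. Multiplying by $\bar W_i(\rho_i)$, summing over $i$ and using~\eqref{eq:fpm},
\[
\sum_iV_i\le\sum_rm_r\big(\sqrt{X_r/x_r}-1\big)^2\le\sum_rm_r\chi(X_r/x_r).
\]
Lemma~\ref{lemma:node}, \eqref{eq:budget} and~\eqref{eq:master} now give $\sum_i\tv(\nu_{i,U_i},\nu_{i,\rho_i})^2\le36R+4R$. By Theorem~\ref{thm:cons}, $\sum_i\tv(L_i,\nu_{i,U_i})^2\le R$. The second bound in~\eqref{eq:fpmbound} follows from Minkowski's inequality and $(1+\sqrt{40})^2<54$.

At a single-server node, $W_i=1+\expect L_i$, so $d_i=1-(1-U_i)W_i$. The remaining assertions follow from~\eqref{eq:budget} and Lemma~\ref{lemma:compare}(ii). \qed

\subsection{Proof of Theorem~\ref{thm:bs}}
\label{sec:proofbs}

The map $\Psi$ is continuous on a product of simplices, so it has a fixed point $\hat p$ by Brouwer's theorem. Write $\hat A_{ir}:=A_{ir}(\hat p)$ and $\hat U_i:=a_i\cdot\hat x$. Then $m_r\hat p_{ir}=\hat x_ra_{ir}\hat A_{ir}$. At a single-server node, $\hat A_{ir}\ge\hat Q_i>0$, and therefore
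\begin{equation}
\hat U_i=\sum_r\frac{m_r\hat p_{ir}}{\hat A_{ir}}\le1. \label{eq:Uhat}
\end{equation}

We first prove convergence. For $a,b\ge0$, let
\[
h(a,b):=a\log\frac ab-a+b=\int_a^b\frac{s-a}s\,ds\in[0,\infty].
\]
This function is convex and positively homogeneous, hence subadditive. If $a,b\le N-1$, then
\begin{equation}
h(1+a,1+b)=\int_a^b\frac{s-a}{1+s}\,ds\le\Big(1-\frac1N\Big)h(a,b). \label{eq:shift}
\end{equation}
Define
\[
\Phi(p):=\sum_rm_rD(\hat p_{\cdot r}\|p_{\cdot r})=\sum_{i,r}m_r\,h(\hat p_{ir},p_{ir}),
\]
and abbreviate $A_{ir}=A_{ir}(p)$. By~\eqref{eq:bs},
\begin{equation}
\Psi(p)_{ir}=\frac{\hat p_{ir}\,A_{ir}/\hat A_{ir}}{Z_r},\qquad Z_r:=\sum_j\hat p_{jr}\,\frac{A_{jr}}{\hat A_{jr}}. \label{eq:ratio}
\end{equation}
Using $\log Z_r\le Z_r-1$, we get
\[
D\big(\hat p_{\cdot r}\,\|\,\Psi(p)_{\cdot r}\big)=\sum_i\hat p_{ir}\log\frac{\hat A_{ir}}{A_{ir}}+\log Z_r\le\sum_{i:\,s_i=1}\frac{\hat p_{ir}}{\hat A_{ir}}\,h(\hat A_{ir},A_{ir}).
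\]
At a single-server node, $A_{ir}-1=\sum_s(m_s-1_{\{s=r\}})p_{is}\le N-1$, and the coefficients are nonnegative. By~\eqref{eq:shift} and subadditivity,
\[
h(\hat A_{ir},A_{ir})\le\Big(1-\frac1N\Big)\sum_sm_s\,h(\hat p_{is},p_{is}).
\]
Multiply the bound on $D(\hat p_{\cdot r}\|\Psi(p)_{\cdot r})$ by $m_r$, sum over $r$, and apply~\eqref{eq:Uhat}. This yields
\[
\Phi(\Psi(p))\le\Big(1-\frac1N\Big)\Phi(p).
\]
All $A_{ir}$ and $\hat A_{ir}$ lie in $[1,N]$, so~\eqref{eq:ratio} gives $\hat p_{ir}\le N^2\Psi(p)_{ir}$. Hence $\Phi(\Psi(p))\le2N\log N$ for every $p$, and~\eqref{eq:bsrate} follows. Applying~\eqref{eq:bsrate} to any fixed point $p$ shows that $p=\hat p$.

It remains to bound the errors. Set $\hat W_i:=1+\hat Q_i$ at single-server nodes and $\hat W_i:=1$ at the others. At the former, $\hat W_i-\hat A_{ir}=\hat p_{ir}$. Consequently,
\begin{align*}
\hat\epsilon_r&:=\hat x_r\sum_ia_{ir}\hat W_i-m_r=\sum_{i:\,s_i=1}\hat x_ra_{ir}\,\hat p_{ir},\\
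\hat d_i&:=1-(1-\hat U_i)\hat W_i=\hat U_i\hat W_i-\hat Q_i=\sum_r\hat x_ra_{ir}\,\hat p_{ir}.
\end{align*}
By~\eqref{eq:Uhat} and $\sum_i\hat p_{ir}=1$, both $\hat\epsilon_r$ and $\hat d_i$ lie in $[0,1]$. Their sums are equal, and so they are at most $R\wedge K$. Lemma~\ref{lemma:compare}(ii), applied to $(\hat x,\hat W)$, gives
\[
\sum_rm_r\chi(\hat x_r/x_r)\le2\,(R\wedge K),\qquad\sum_{i:\,s_i=1}\Big(\sqrt{(1-\rho_i)(1+\hat Q_i)}-1\Big)^2\le3\,(R\wedge K).
\]
By Theorem~\ref{thm:fpm}, the exact solution satisfies the same two bounds. Since $(\log t)^2\le\chi(t)$, Minkowski's inequality completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{ADW13}
J.~Anselmi, B.~D'Auria, and N.~Walton.
\newblock Closed queueing networks under congestion: Nonbottleneck independence and bottleneck convergence.
\newblock {\em Math. Oper. Res.}, 38(3):469--491, 2013.

\bibitem{Bar79}
Y.~Bard.
\newblock Some extensions to multiclass queueing network analysis.
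\newblock In {\em Performance of Computer Systems}. North-Holland, 1979.

\bibitem{BCMP75}
F.~Baskett, K.M. Chandy, R.R. Muntz, and F.G. Palacios.
\newblock Open, closed, and mixed networks of queues with different classes of customers.
\newblock {\em J. ACM}, 22(2):248--260, 1975.

\bibitem{BBK99}
A.~Berger, L.~Bregman, and Y.~Kogan.
\newblock Bottleneck analysis in multiclass closed queueing networks and its application.
\newblock {\em Queueing Syst.}, 31(3-4):217--237, 1999.

\bibitem{BH20}
P.~Br\"and\'en and J.~Huh.
\newblock Lorentzian polynomials.
\newblock {\em Ann. of Math.}, 192(3):821--891, 2020.

\bibitem{BLP23}
P.~Br\"and\'en, J.~Leake, and I.~Pak.
\newblock Lower bounds for contingency tables via Lorentzian polynomials.
\newblock {\em Israel J. Math.}, 253:43--90, 2023.

\bibitem{BX01}
T.C. Brown and A.~Xia.
\newblock Stein's method and birth-death processes.
\newblock {\em Ann. Probab.}, 29(3):1373--1403, 2001.

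\bibitem{Cas17}
G.~Casale.
\newblock Accelerating performance inference over closed systems by asymptotic methods.
\newblock {\em Proc. ACM Meas. Anal. Comput. Syst.}, 1(1), 2017.

\bibitem{Csi84}
I.~Csisz\'ar.
\newblock Sanov property, generalized $I$-projection and a conditional limit theorem.
\newblock {\em Ann. Probab.}, 12(3):768--793, 1984.

\bibitem{CT84}
I.~Csisz\'ar and G.~Tusn\'ady.
\newblock Information geometry and alternating minimization procedures.
\newblock {\em Statist. Decisions}, Suppl.~1:205--237, 1984.

\bibitem{DF87}
P.~Diaconis and D.~Freedman.
\newblock A dozen de Finetti-style results in search of a theory.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 23:397--423, 1987.

\bibitem{ES84}
D.L. Eager and K.C. Sevcik.
\newblock An analysis of an approximation algorithm for queueing networks.
\newblock {\em Perform. Eval.}, 4(4):275--284, 1984.

\bibitem{FL96}
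G.~Fayolle and J.-M. Lasgouttes.
\newblock Asymptotics and scalings for large product-form networks via the central limit theorem.
\newblock {\em Markov Process. Related Fields}, 2:317--348, 1996.

\bibitem{GoH12}
N.W. Goehring and A.A. Hyman.
\newblock Organelle growth control through limiting pools of cytoplasmic components.
\newblock {\em Curr. Biol.}, 22(9):R330--R339, 2012.

\bibitem{Gur08}
L.~Gurvits.
\newblock Van der Waerden/Schrijver--Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: One theorem for all.
\newblock {\em Electron. J. Combin.}, 15:R66, 2008.

\bibitem{JKMM20}
P.~Jelenkovi\'c, J.~Kondev, L.~Mohapatra, and P.~Mom\v cilovi\'c.
\newblock A probabilistic approach to growth networks.
\newblock arXiv:2007.14434, 2020.

\bibitem{JM25}
P.~Jelenkovi\'c and P.~Mom\v cilovi\'c.
\newblock Extreme values in closed networks.
\newblock arXiv:2512.07003, 2025.

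\bibitem{Kel89}
F.P. Kelly.
\newblock On a class of approximations for closed queueing networks.
\newblock {\em Queueing Syst.}, 4:69--76, 1989.

\bibitem{MY96}
V.A. Malyshev and A.V. Yakovlev.
\newblock Condensation in large closed Jackson networks.
\newblock {\em Ann. Appl. Probab.}, 6(1):92--115, 1996.

\bibitem{MMi82}
J.~McKenna and D.~Mitra.
\newblock Integral representations and asymptotic expansions for closed Markovian queueing networks: Normal usage.
\newblock {\em Bell Syst. Tech. J.}, 61(5):661--683, 1982.

\bibitem{MGJ16}
L.~Mohapatra, B.L. Goode, P.~Jelenkovi\'c, R.~Phillips, and J.~Kondev.
\newblock Design principles of length control of cytoskeletal structures.
\newblock {\em Annu. Rev. Biophys.}, 45:85--116, 2016.

\bibitem{MLH17}
L.~Mohapatra, T.J. Lagny, D.~Harbage, P.R. Jelenkovi\'c, and J.~Kondev.
\newblock The limiting-pool mechanism fails to control the size of multiple organelles.
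\newblock {\em Cell Syst.}, 4(5):559--567, 2017.

\bibitem{PKT90}
K.R. Pattipati, M.M. Kostreva, and J.L. Teele.
\newblock Approximate mean value analysis algorithms for queuing networks: Existence, uniqueness, and convergence results.
\newblock {\em J. ACM}, 37(3):643--673, 1990.

\bibitem{Pit79}
B.~Pittel.
\newblock Closed exponential networks of queues with saturation: The Jackson-type stationary distribution and its asymptotic analysis.
\newblock {\em Math. Oper. Res.}, 4(4):357--378, 1979.

\bibitem{RL80}
M.~Reiser and S.S. Lavenberg.
\newblock Mean-value analysis of closed multichain queuing networks.
\newblock {\em J. ACM}, 27(2):313--322, 1980.

\bibitem{RSW23}
J.~Ross, H.~S\"uss, and T.~Wannerer.
\newblock Dually Lorentzian polynomials.
\newblock arXiv:2304.08399, 2023.

\bibitem{Sch79}
P.J. Schweitzer.
\newblock Approximate analysis of multiclass closed networks of queues.
\newblock In {\em Proc. Int. Conf. on Stochastic Control and Optimization}, Amsterdam, 1979.

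\bibitem{Wal09}
N.S. Walton.
\newblock Proportional fairness and its relationship with multi-class queueing networks.
\newblock {\em Ann. Appl. Probab.}, 19(6):2301--2333, 2009.

\bibitem{Whi84}
W.~Whitt.
\newblock Open and closed models for networks of queues.
\newblock {\em AT\&T Bell Lab. Tech. J.}, 63(9):1911--1979, 1984.

\end{thebibliography}

\end{document}
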